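\documentclass[aps,pra,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts,hyperref}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Ultimate limits of continuous-variable phase estimation\\ with random linear disturbance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the estimation of a phase shift whose Hamiltonian contains a random linear term of variance $\Delta^2$, optimizing over all probe states, Gaussian or not, with $n_0$ photons per mode on average. We derive an upper bound on the quantum Fisher information which improves on the known ones by exploiting the absence of a noiseless ancilla. For $\Delta^2\geq 1/2$ the ultimate Fisher information per mode is exactly $n_0/\Delta^2$, at every energy and for any number of modes. For every $\Delta^2<1/2$ this value is exceeded by a single-mode probe. In the limit of many entangled modes we also obtain the exact optimum for $3/8\leq\Delta^2<1/2$, and in the weak-noise region where a thermal input has positive coherent information. In the latter region ancillas give no advantage, whereas they always do for $\Delta^2>1/4$. We assess homodyne detection against these limits and extend the strong-noise result to lossy thermal channels.
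\end{abstract}
\maketitle

\section{Introduction}
How precisely a phase can be measured with a given amount of light is a basic question of quantum metrology \cite{GLM}. Without noise, squeezed vacuum gives a quantum Fisher information (QFI) quadratic in the photon number \cite{Monras}. Noise generically makes the growth linear \cite{Escher,Rafal}, and the problem becomes that of finding the best attainable value.

An unwanted term in the Hamiltonian was considered as a source of imperfection by De Pasquale {\em et al.} \cite{DePasquale}. Delgado de Souza, Genoni and Kim \cite{DGK} introduced the {\em random linear disturbance}, in which this term is linear in the quadratures and has Gaussian coefficients of variance $\Delta^2$. Optimizing over pure single-mode Gaussian probes with $n_0$ photons, they found the approximate law $H\approx n_{\sf out}/\Delta^2$ for the QFI at large output energy $n_{\sf out}=n_0+2\Delta^2$.

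Upper bounds for arbitrary probes follow from later work on thermal noise by Gagatsos {\em et al.} \cite{Gagatsos} and G\'orecki {\em et al.} \cite{Gorecki}. They confirm the slope $1/\Delta^2$ as $n_0\to\infty$, but do not give the optimum at finite energy, where non-Gaussian probes have recently been explored for several noise models \cite{Park,Maliakal}. These bounds also remain valid when the probe is entangled with a noiseless ancilla, so they cannot tell what such an ancilla is worth. In strong thermal noise an ancilla doubles the QFI with respect to classical light \cite{Hao}. For finite-dimensional probes under Markovian noise and fast control, on the other hand, it is asymptotically unnecessary \cite{ZMJ}; conditions for a single channel use are discussed in \cite{Naikoo}.

In this paper we derive a bound that is sensitive to the absence of the ancilla, and we construct probes that saturate it. The approximate Gaussian law is thereby replaced by exact limits over all states, Eqs.~(\ref{eq:strong}) and (\ref{eq:main}). To our knowledge these are the first exact finite-energy optima for this problem. For weak probes in strong noise they lie a factor of two below the best earlier bound.

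Section~\ref{s:QET} sets out the model and the tools from estimation theory, and Sec.~\ref{s:bound} proves the bound. Sections~\ref{s:single} and \ref{s:multi} treat single-mode and multimode probes, each closing with the performance of homodyne detection. Section~\ref{s:loss} adds loss, and Sec.~\ref{s:concl} summarizes the results and what is left open.

\section{Quantum Estimation Theory}\label{s:QET}
Consider a family of states $\varrho_\phi$, differentiable in trace norm, and write $\varrho$ and $\dot\varrho$ for the state and its derivative at $\phi=0$. After $\nu$ runs of a measurement with Fisher information (FI) $F$, an unbiased estimator has variance at least $1/(\nu F)$. The supremum of $F$ over measurements is the QFI \cite{HolevoBook,BC}, which can be written as
\begin{align}
H=\sup_X\frac{(\Tr[\dot\varrho X])^2}{\Tr[\varrho X^2]}\:, \label{eq:var}
\end{align}
where $X$ runs over bounded Hermitian operators. For an unbounded observable whose second moment is bounded near $\phi=0$, the same ratio is a lower bound on $H$.

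We will also use two standard properties of the fidelity $\mathcal F(\phi)=\|\sqrt{\varrho}\sqrt{\varrho_\phi}\|_1$ along a unitary orbit, on which $H$ is constant \cite{BC,Taddei}:
\begin{align}
\mathcal F(\phi)&=1-H\phi^2/8+o(\phi^2)\:, \label{eq:fid1}\\
\arccos\mathcal F(\phi)&\leq|\phi|\sqrt H/2\:. \label{eq:fid2}
\end{align}

\subsection{Quantum estimation with random disturbance}
In the model of Ref.~\cite{DGK} a mode evolves under
\begin{align}
U_{\phi,\boldsymbol\eta}=\exp\{-i(\phi\, a^\dag a+\eta_1Q+\eta_2P)\}\:,
\end{align}
where $Q=a+a^\dag$, $P=-i(a-a^\dag)$, and $\eta_1,\eta_2$ are independent centered Gaussian variables of variance $\Delta^2>0$. As in that work, we estimate $\phi$ around zero and take a phase reference for granted. We set
\begin{align}
N=2\Delta^2\:,\qquad q=Q/\sqrt2\:,\qquad p=P/\sqrt2\:.
\end{align}

Solving the Heisenberg equation for $a$ gives $U_{\phi,\boldsymbol\eta}=D(z)e^{-i\phi a^\dag a}$ up to a global phase. Here $D(z)=\exp\{za^\dag-z^*a\}$ and $z=(\eta_1+i\eta_2)(e^{-i\phi}-1)/\phi$. The variable $z$ is an isotropic Gaussian with mean square $N+O(\phi^2)$, and the correction does not affect $\varrho$ or $\dot\varrho$.

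We allow $M$ modes, which acquire the same phase and suffer independent disturbances. For the QFI at $\phi=0$ we may therefore take
\begin{align}
\varrho_\phi=\mathcal E(e^{-i\phi\hat n}\varrho_{\sf in}e^{i\phi\hat n})\:,\qquad \hat n=\sum_{i=1}^Ma_i^\dag a_i\:.
\end{align}
The channel $\mathcal E$ adds independent Gaussian noise of variance $N$ to every $q_i$ and $p_i$, and commutes with the rotation. In the Heisenberg picture,
\begin{align}
\mathcal E^\dag(D(\alpha))=e^{-N|\alpha|^2}D(\alpha)\:,\qquad\alpha\in\mathbb C^M\:. \label{eq:dual}
\end{align}
It is entanglement breaking exactly when $N\geq1$ \cite{HolevoEB}.

\subsection{Quantum estimation with arbitrary states}
Brackets $\langle\cdot\rangle$ denote averages over the probe $\varrho_{\sf in}$. We admit any pure or mixed probe with $\langle\hat n\rangle\leq Mn_0$, where $n_0>0$. The variance $V$ of $\hat n$ is finite but otherwise unconstrained. Let $H_M(n_0)$ be the supremum of the QFI over these probes. Product states show that $H_M$ is superadditive in $M$, so the QFI per mode
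\begin{align}
h(n_0)=\lim_{M\to\infty}\frac{H_M(n_0)}M=\sup_M\frac{H_M(n_0)}M
\end{align}
is well defined. We write $h_{\sf anc}$ for the same quantity when a noiseless ancilla is supplied at no cost.

The additive-noise limit of the bound of Ref.~\cite{Gagatsos} is
\begin{align}
\frac1H\geq\frac1{4V}+\frac N{4M}\left(\frac1{n_0}+\frac1{n_0+1+N}\right). \label{eq:old}
\end{align}
In the same limit the single-mode bound of Ref.~\cite{Gorecki} is $H\leq4n_{\sf out}(n_{\sf out}+1)/[N(2n_{\sf out}+1)]$. These are the results to be improved.

\section{Upper Bound for Arbitrary Probes}\label{s:bound}
We show that every $M$-mode probe satisfies
\begin{align}
\frac1H\geq\frac1{4V}+\frac N{4M}\left(\frac{1+\kappa}{n_0}+\frac{1-\kappa}{n_0+1}\right), \label{eq:bound}
\end{align}
where
\begin{align}
\kappa=\kappa(N)=\inf_{m=1,2,\dots}\frac{(2N)^{m-1}}m\:, \label{eq:kappa}
\end{align}
and that ancilla-assisted probes satisfy the same inequality with $\kappa=0$.

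Consecutive terms in Eq.~(\ref{eq:kappa}) have the ratio $2Nm/(m+1)$, which increases with $m$. Hence $\kappa=1$ for $N\geq1$, $\kappa=N$ for $3/4\leq N\leq1$, and $\kappa>0$ exactly when $N>1/2$. For every $N$, Eq.~(\ref{eq:bound}) is strictly stronger than both earlier bounds.

The proof expands the denominator of Eq.~(\ref{eq:var}) in a series of non-negative terms, whose lowest three control the numerator. A sum rule, valid only without an ancilla, then puts the remaining terms to use.

\subsection{Expansion of the second moment}
Finite linear combinations of displacement operators form an irreducible $*$-algebra. By the Kaplansky density theorem \cite{Kaplansky}, every bounded Hermitian operator is a strong limit of uniformly bounded Hermitian elements of this algebra. Both traces in Eq.~(\ref{eq:var}) converge under such limits, so it is enough to consider $X$ in the algebra. Then
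\begin{align}
K=\mathcal E^\dag(X)=\sum_\alpha\xi_\alpha D(\alpha)\:,\qquad\xi_{-\alpha}=\xi_\alpha^*\:,
\end{align}
is a finite sum, and $X=\sum_\alpha\xi_\alpha e^{N|\alpha|^2}D(\alpha)$.

For multi-indices $\mathbf j,\mathbf k\in\mathbb N^M$ define
\begin{align}
K_{\mathbf{jk}}&=\sum_\alpha\xi_\alpha\,\alpha^{\mathbf j}(\alpha^*)^{\mathbf k}D(\alpha)\:,\\
c_{jk}&=\sum_{|\mathbf j|=j,\,|\mathbf k|=k}\frac{\langle K_{\mathbf{jk}}^\dag K_{\mathbf{jk}}\rangle}{\mathbf j!\,\mathbf k!}\geq0\:.
\end{align}
Recall that $[a_i,D(\alpha)]=\alpha_iD(\alpha)$ and $[a_i^\dag,D(\alpha)]=\alpha_i^*D(\alpha)$. With $B_i=[a_i,K]$, the lowest coefficients are therefore $c_{00}=\langle K^2\rangle$ and
\begin{align}
c_{10}=\sum_i\langle B_i^\dag B_i\rangle\:,\qquad c_{01}=\sum_i\langle B_iB_i^\dag\rangle\:.
\end{align}

Let $f(x,y)=\sum_{j,k}c_{jk}x^jy^k$. Writing $w=\sum_i\alpha_i^*\beta_i$, we have $D(\alpha)^\dag D(\beta)=e^{(w-w^*)/2}D(\beta-\alpha)$. Summing the exponential series gives
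\begin{align}
f(x,y)=\sum_{\alpha,\beta}\xi_\alpha^*\xi_\beta\langle D(\beta-\alpha)\rangle\,e^{(x+\frac12)w+(y-\frac12)w^*}. \label{eq:f}
\end{align}
In particular $f$ is entire, so all series below converge absolutely. Now apply Eq.~(\ref{eq:dual}) to $X^\dag X$. Since $|\alpha|^2+|\beta|^2-|\beta-\alpha|^2=w+w^*$, we obtain
\begin{align}
\Tr[\varrho X^2]=f(N,N)\:. \label{eq:second}
\end{align}
This is an operator version of the classical expansion of a Gaussian variance in squared derivatives \cite{Houdre}.

\subsection{A sum rule for unassisted probes}
Make the substitution $(\alpha,\beta)\to(-\beta,-\alpha)$ in Eq.~(\ref{eq:f}). It leaves $\xi_\alpha^*\xi_\beta$ and $\beta-\alpha$ unchanged and exchanges $w$ with $w^*$. Hence
\begin{align}
f(x,y)=f(y-1,x+1)\:, \label{eq:sym}
\end{align}
so that $\partial_xf=\partial_yf$ on the line $y=x+1$. At the point $(-\frac12,\frac12)$ this identity reads
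\begin{align}
c_{10}-c_{01}=\sum_{m\geq2}\frac m{2^{m-1}}\sum_{j+k=m}(-1)^jc_{jk}\:. \label{eq:sumrule}
\end{align}
By Eq.~(\ref{eq:kappa}), $\kappa Nm/2^{m-1}\leq N^m$ for every $m$. As the $c_{jk}$ are non-negative,
\begin{align}
\kappa N(c_{10}-c_{01})\leq\sum_{j+k\geq2}c_{jk}N^{j+k}\:.
\end{align}
Inserting this in Eq.~(\ref{eq:second}) gives
\begin{align}
\Tr[\varrho X^2]\geq c_{00}+N(1+\kappa)c_{10}+N(1-\kappa)c_{01}\:. \label{eq:key}
\end{align}

With an ancilla the $\xi_\alpha$ become bounded operators on it, and stay inside the averages. They need not commute, so Eq.~(\ref{eq:sym}) is lost. Equation~(\ref{eq:second}) and the positivity of the $c_{jk}$ still hold, and give Eq.~(\ref{eq:key}) with $\kappa=0$.

\subsection{Bound on the signal}
The signal is $s=\Tr[\dot\varrho X]=i\langle[\hat n,K]\rangle$. The commutator can be written in three ways,
\begin{align}
[\hat n-\langle\hat n\rangle,K]&=\sum_i(a_i^\dag B_i-B_i^\dag a_i)\nonumber\\
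&=\sum_i(B_ia_i^\dag-a_iB_i^\dag)\:,
\end{align}
the last of which follows from $\hat n+M=\sum_ia_ia_i^\dag$. Applying the Cauchy-Schwarz inequality to each form yields
\begin{align}
c_{00}\geq\frac{s^2}{4V},\;\; c_{10}\geq\frac{s^2}{4Mn_0},\;\; c_{01}\geq\frac{s^2}{4M(n_0+1)}. \label{eq:CS}
\end{align}
Since $0\leq\kappa\leq1$, we may substitute these in Eq.~(\ref{eq:key}). Together with Eq.~(\ref{eq:var}), this proves Eq.~(\ref{eq:bound}).

\section{Single-Mode Probes}\label{s:single}
We now look for probes that reach the bound, starting with $M=1$. We use the observable $\Lambda=(qp+pq)/2$, whose role in Gaussian phase estimation was pointed out in Ref.~\cite{Oh}. Averaging over the random shifts of $q$ and $p$ gives
\begin{align}
\Tr[\dot\varrho\Lambda]&=\langle p^2-q^2\rangle\:,\nonumber\\
\Tr[\varrho\Lambda^2]&=\langle\Lambda^2\rangle+N(2\langle\hat n\rangle+1)+N^2\:. \label{eq:Lambda}
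\end{align}

A squeezed vacuum has $\langle\Lambda^2\rangle=1/2$ and $\langle p^2-q^2\rangle^2=4n_0(n_0+1)$, so that
\begin{align}
H\geq\frac{4n_0(n_0+1)}{\frac12+N(2n_0+1+N)}\:. \label{eq:sv}
\end{align}
This coincides with Eq.~(\ref{eq:bound}) for $\kappa=N$ and $V=2n_0(n_0+1)$. For $3/4\leq N\leq1$, squeezed vacuum is therefore exactly optimal among all states with $V\leq2n_0(n_0+1)$. This class contains every probe considered in Ref.~\cite{DGK}, as follows from Ref.~\cite{Monras}.

To do better we reduce $\langle\Lambda^2\rangle$. Take a real, normalized, smooth function $\chi$ with compact support in $(0,\infty)$. For $R\geq1$ define the wave function
\begin{align}
\psi_R(q)=q^{-1/2}\chi(\ln(q/R))
\end{align}
for $q>R$, and $\psi_R=0$ elsewhere. Since $\Lambda=-i(q\partial_q+\frac12)$, this state has $\langle\Lambda^2\rangle=\int\chi'^2=:\epsilon$. The number $\epsilon$ does not depend on $R$, and can be made arbitrarily small by widening $\chi$.

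At fixed $\chi$ we have $\langle q^2\rangle\propto R^2$ and $\langle p^2\rangle\propto R^{-2}$. The mean photon number $n_R$ thus grows as $R^2$, and $\langle q^2-p^2\rangle=2n_R+1+O(R^{-2})$. By Eq.~(\ref{eq:Lambda}),
\begin{align}
\frac{(\Tr[\dot\varrho\Lambda])^2}{\Tr[\varrho\Lambda^2]}=\frac{2n_R+1}N-1-\frac\epsilon{N^2}+O(R^{-2})\:. \label{eq:bright}
\end{align}

To meet the energy constraint we dilute this bright state with vacuum, a device familiar from noiseless metrology \cite{Rivas}:
\begin{align}
\varrho_{\sf in}=\Big(1-\frac{n_0}{n_R}\Big)|0\rangle\langle0|+\frac{n_0}{n_R}|\psi_R\rangle\langle\psi_R|\:. \label{eq:dilute}
\end{align}
We measure $\Lambda_R=[u(q)p+pu(q)]/2$ with $u(q)=q\,\vartheta(q/R)$. Here $\vartheta$ is a smooth step, equal to $0$ below $1/4$ and to $1$ above $1/2$.

Both $\Lambda_R^2$ and $[\hat n,\Lambda_R]$ are second-order differential operators with coefficients $O(1+q^2)$, uniformly in $R$. They vanish for $q<R/4$, so the noisy vacuum contributes $O(e^{-cR^2})$ to their averages, for some $c>0$. On a displaced copy of $\psi_R$ they act as $\Lambda^2$ and $[\hat n,\Lambda]$, unless the shift of $q$ is below $-R/2$. The averages on such a copy are polynomially bounded in $R$ and in the shift, so this Gaussian tail also contributes $O(e^{-cR^2})$.

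Up to these errors, both traces in Eq.~(\ref{eq:bright}) are multiplied by $n_0/n_R$. The probe (\ref{eq:dilute}) therefore has
\begin{align}
H\geq\frac{2n_0}N+\frac{n_0}{n_R}\left[\frac{1-N}N-\frac\epsilon{N^2}+O(R^{-2})\right]. \label{eq:lower}
\end{align}

Letting $R\to\infty$ gives $H_1\geq2n_0/N$, and product states give $H_M\geq2Mn_0/N$. For $N\geq1$, Eq.~(\ref{eq:bound}) is the converse inequality. Thus, for all $M$ and $n_0$,
\begin{align}
H_M(n_0)=\frac{Mn_0}{\Delta^2}\qquad\text{if }\Delta^2\geq\frac12\:. \label{eq:strong}
\end{align}
Because of the term $1/(4V)$, this supremum is approached but not attained. For comparison, Eq.~(\ref{eq:old}) allows twice this value as $n_0\to0$.

For $N<1$ we choose $\epsilon<N(1-N)$ and a large finite $R$ in Eq.~(\ref{eq:lower}). Then, for every $n_0$,
\begin{align}
H_1(n_0)>\frac{n_0}{\Delta^2}\qquad\text{if }\Delta^2<\frac12\:.
\end{align}
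The law (\ref{eq:strong}) therefore holds if and only if the disturbance breaks entanglement.

Just below this threshold we also obtain the constant term at large energy. For $3/4\leq N\leq1$, Eq.~(\ref{eq:bound}) gives
\begin{align}
H_1(n_0)\leq\frac{(2n_0+1)^2-1}{N(2n_0+1+N)}\leq\frac{2n_0+1}N-1\:.
\end{align}
Equation~(\ref{eq:bright}), with $n_R=n_0$ and $\epsilon$ arbitrarily small, shows that the last expression equals $H_1(n_0)$ up to $o(1)$ as $n_0\to\infty$.

\subsection*{Performance of homodyne detection}
Consider a Gaussian probe of amplitude $\alpha$ whose phase quadrature is squeezed by a parameter $r$. Homodyne detection of that quadrature has
\begin{align}
F=\frac{4|\alpha|^2}{e^{-2r}+2N}\:. \label{eq:hom}
\end{align}
For $N\geq1$, a coherent state ($r=0$, $V=n_0$) saturates Eq.~(\ref{eq:bound}). It is thus optimal among all probes with $V\leq n_0$. Relative to the best of all probes and measurements, it achieves
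\begin{align}
\frac F{H_1(n_0)}=\frac{4\Delta^2}{1+4\Delta^2}\geq\frac23
\end{align}
at every energy. In strong noise little can be gained by preparing any other unassisted state.

\section{Multimode Probes}\label{s:multi}
We turn to the limit of many modes. Let $g(x)=(x+1)\ln(x+1)-x\ln x$ and $d=\sqrt{(N+1)^2+4Nn_0}$. A thermal input with $n_0$ photons produces the output entropy $g(n_0+N)$ and the environment entropy \cite{HW}
\begin{align}
s_E(n_0)=g\Big(\frac{d+N-1}2\Big)+g\Big(\frac{d-N-1}2\Big)\:.
\end{align}
Its coherent information is $I_c=g(n_0+N)-s_E(n_0)$. This is positive at any fixed $n_0$ when $N$ is small enough, and at any $N<1/e$ when $n_0$ is large enough.

We will show that
\begin{align}
h(n_0)&=\frac{2n_0(n_0+1)}{\Delta^2(2n_0+1+\kappa_*)}\:,\nonumber\\
\kappa_*&=\begin{cases}1&\text{if }\Delta^2\geq1/2\:,\\ 2\Delta^2&\text{if }3/8\leq\Delta^2\leq1/2\:,\\ 0&\text{if }I_c>0\:.\end{cases} \label{eq:main}
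\end{align}
In the remaining cases the formula holds with some $\kappa_*$ between $\kappa(N)$ and $N$. For all parameters, $h_{\sf anc}$ is given by the same formula with $\kappa_*=0$.

All the upper bounds follow from Eq.~(\ref{eq:bound}), and the first case is Eq.~(\ref{eq:strong}). It remains to construct the probes.

\subsection{Superpositions of photon pairs}
Without an ancilla, let $J_+=\frac12\sum_ia_i^{\dag2}$ and $\mu=M/2$. With $M$ ancillary modes $\tilde a_i$, let $J_+=\sum_ia_i^\dag\tilde a_i^\dag$ and $\mu=M$. In both cases $J_+$ and $J_-=J_+^\dag$ generate an $su(1,1)$ algebra. The normalized states $|j\rangle\propto J_+^j|0\rangle$ satisfy $\hat n|j\rangle=(Mj/\mu)|j\rangle$ and
\begin{align}
J_+|j\rangle=\gamma_j|j+1\rangle\:,\qquad J_-|j+1\rangle=\gamma_j|j\rangle\:,
\end{align}
with $\gamma_j=\sqrt{(j+1)(j+\mu)}$.

For large $M$ put $W=\lfloor M^{3/4}\rfloor$ and $j_0=\lfloor\mu n_0\rfloor-W$. We use a sine profile, as in optimal interferometry \cite{Berry}:
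\begin{align}
|\Psi\rangle=\sum_{j=j_0}^{j_0+W}b_j|j\rangle\:,\quad b_j=\sqrt{\frac2W}\sin\frac{\pi(j-j_0)}W\:, \label{eq:Psi}
\end{align}
with $b_j=0$ outside this window. The state obeys the energy constraint.

We measure $X=i(J_+-J_-)$. It equals $\sum_i\Lambda_i$ without the ancilla and $\sum_i(q_i\tilde p_i+p_i\tilde q_i)$ with it, so $\mathcal E^\dag(X)=X$. Across the window $\gamma_j=\mu\sqrt{n_0(n_0+1)}\,[1+o(1)]$, and $\sum_jb_jb_{j+1}=\cos(\pi/W)$. The signal is therefore
\begin{align}
|s|=\frac M\mu\langle J_++J_-\rangle=2M\sqrt{n_0(n_0+1)}\,[1+o(1)]\:.
\end{align}
Moreover $\gamma_j-\gamma_{j-1}=O(1)$ and $b_{j+1}-b_{j-1}=O(W^{-3/2})$, whence
\begin{align}
\langle X^2\rangle&=\sum_j(\gamma_{j-1}b_{j-1}-\gamma_jb_{j+1})^2\nonumber\\
&=O(M^2/W^2)=o(M)\:.
\end{align}

Without the ancilla, the noise adds $N(2\langle\hat n\rangle+M)+MN^2$ to this second moment, as in Eq.~(\ref{eq:Lambda}). With the ancilla it adds $N\sum_i\langle\tilde q_i^2+\tilde p_i^2\rangle=N(2\langle\hat n\rangle+M)$. Consequently
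\begin{align}
h\geq\frac{4n_0(n_0+1)}{N(2n_0+1+N)}\:,\quad h_{\sf anc}\geq\frac{4n_0(n_0+1)}{N(2n_0+1)}\:.
\end{align}
The first inequality gives $\kappa_*\leq N$, and hence the second case of Eq.~(\ref{eq:main}). The second matches Eq.~(\ref{eq:bound}) with $\kappa=0$ and determines $h_{\sf anc}$. Asymptotic attainability of ancilla-assisted bounds is known in general in finite dimension \cite{ZJ}. Since $\kappa>0$ for $N>1/2$, we also find that $h<h_{\sf anc}$ whenever $\Delta^2>1/4$.

\subsection{Removing the ancilla in weak noise}
We now assume $I_c>0$ and prove that $h=h_{\sf anc}$. We replace the ancilla by random phases, as done in Ref.~\cite{ZMJ} for continuously corrected probes. Since here the noise acts for a finite time without control, we analyze the result by the decoupling method of quantum Shannon theory \cite{HHWY}.

Take the assisted probe (\ref{eq:Psi}) on a block of $m$ modes. Let $H_\Psi$ be its QFI and $\varsigma$ its state with the ancilla traced out. The state $\varsigma$ is a mixture, with weights $b_j^2$, of the maximally mixed states on the $j$-photon subspaces, whose dimensions are $\binom{j+m-1}j$. It is thus diagonal in the Fock basis, and every mode has the same mean photon number $n_m$, which tends to $n_0$. Stirling's formula gives the entropy bound $S(\varsigma)\geq mg(n_0)-o(m)$.

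Let $S_B$ and $S_E$ be the entropies of the output $B$ and of the environment $E$ for the input $\varsigma$, in a Gaussian dilation of $\mathcal E$. We compare $\varsigma$ with the thermal state of equal energy. The logarithms of that state and of its image are affine in $\hat n$, so monotonicity of the relative entropy reads
\begin{align}
mg(n_m+N)-S_B\leq mg(n_m)-S(\varsigma)=o(m)\:.
\end{align}
Each mode of $\varsigma$ has thermal first and second moments. Subadditivity and the maximum-entropy property of Gaussian states then give $S_E\leq ms_E(n_m)$. Hence $S_B-S_E\geq mI_c-o(m)$. We fix $m$ large enough that $S_B>S_E$, and choose $0<2\delta<S_B-S_E$.

For $T$ blocks, write $\Sigma=\varsigma^{\otimes T}=\sum_l\pi_l|l\rangle\langle l|$ in the Fock basis. Define the unassisted probe
\begin{align}
|\psi\rangle=\sum_l\sqrt{\pi_l}\,e^{i\theta_l}|l\rangle\:,
\end{align}
with independent uniform phases $\theta_l$. Every realization obeys the energy constraint, and $\mathbb E|\psi\rangle\langle\psi|=\Sigma$.

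Let $\mathsf V$ be the dilation isometry for all $mT$ modes, and let $U=e^{-i\phi\hat n}$. By Uhlmann's theorem \cite{Uhlmann}, the output fidelities for $\psi$ and for $T$ copies of the assisted probe are
\begin{align}
\mathcal F_\psi(\phi)&=\|\Tr_B[\mathsf VU|\psi\rangle\langle\psi|\mathsf V^\dag]\|_1\:,\nonumber\\
\mathcal F_\Psi(\phi)^T&=\|\Tr_B[\mathsf VU\Sigma\mathsf V^\dag]\|_1\:. \label{eq:uhl}
\end{align}

To compare them, let $\Pi_B$ and $\Pi_E$ be the typical projectors of the marginals $\Sigma_B$ and $\Sigma_E$ of $\mathsf V\Sigma\mathsf V^\dag$. They satisfy
\begin{align}
\Pi_B\Sigma_B\Pi_B\leq e^{-T(S_B-\delta)}\:,\quad\Tr\Pi_E\leq e^{T(S_E+\delta)}\:.
\end{align}
With $\mathsf W=(\Pi_B\otimes\Pi_E)\mathsf V$, typicality also gives $\varepsilon_T=1-\Tr[\mathsf W\Sigma\mathsf W^\dag]\to0$. Because $U$ commutes with $\Sigma$, both $(\mathsf V-\mathsf W)|\psi\rangle$ and $(\mathsf V-\mathsf W)U|\psi\rangle$ have mean squared norm $\varepsilon_T$. Replacing $\mathsf V$ by $\mathsf W$ thus changes each line of Eq.~(\ref{eq:uhl}) by at most $2\sqrt{\varepsilon_T}$ on average.

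It remains to bound
\begin{align}
Z=\Tr_B[\mathsf WU(|\psi\rangle\langle\psi|-\Sigma)\mathsf W^\dag]\:.
\end{align}
Set $\omega_l=\Tr_E[\mathsf W|l\rangle\langle l|\mathsf W^\dag]$ and $\omega=\sum_l\pi_l\omega_l$, so that $\omega\leq\Pi_B\Sigma_B\Pi_B$. The factors $e^{i(\theta_l-\theta_{l'})}$ with $l\neq l'$ are orthonormal random variables, and $U$ is diagonal. Therefore
\begin{align}
\mathbb E\|Z\|_2^2&=\sum_{l\neq l'}\pi_l\pi_{l'}\Tr[\omega_l\omega_{l'}]\nonumber\\
&\leq\Tr[\omega^2]\leq e^{-T(S_B-\delta)}\:.
\end{align}
Since $\|Z\|_1^2\leq\|Z\|_2^2\Tr\Pi_E$, we obtain, uniformly in $\phi$,
\begin{align}
\mathbb E\mathcal F_\psi\leq\mathcal F_\Psi^T+4\sqrt{\varepsilon_T}+e^{-T(S_B-S_E-2\delta)/2}\:. \label{eq:dec}
\end{align}

Now take $\phi=t/\sqrt T$, and for each $T$ choose phases for which $\mathcal F_\psi$ does not exceed its mean. By Eq.~(\ref{eq:fid1}), the right-hand side of Eq.~(\ref{eq:dec}) tends to $e^{-t^2H_\Psi/8}$. Equation~(\ref{eq:fid2}) then gives
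\begin{align}
mh(n_0)\geq\frac4{t^2}\arccos^2\big(e^{-t^2H_\Psi/8}\big)\:.
\end{align}
Letting $t\to0$ yields $h\geq H_\Psi/m$, and letting $m\to\infty$ yields $h\geq h_{\sf anc}$. This completes the proof of Eq.~(\ref{eq:main}).

\subsection*{Performance of homodyne detection}
A simple Gaussian strategy puts all $Mn_0$ photons in one mode and spends $\sqrt{Mn_0}$ of them on squeezing. By Eq.~(\ref{eq:hom}), its FI per mode tends to $n_0/\Delta^2$, so that
\begin{align}
\lim_{M\to\infty}\frac F{Mh(n_0)}=\frac{2n_0+1+\kappa_*}{2n_0+2}\:.
\end{align}
For $\Delta^2\geq1/2$, Gaussian light and homodyne detection thus reach the ultimate limit. Below that threshold this strategy is strictly suboptimal, although by less than a factor of two.

\section{Random Disturbance with Loss}\label{s:loss}
Suppose that each mode also suffers a loss of transmissivity $\tau$ before the disturbance. The resulting channel is the thermal attenuator with $N/(1-\tau)$ photons in its environment, and
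\begin{align}
\mathcal E^\dag(D(\alpha))=e^{-[N+(1-\tau)/2]|\alpha|^2}D(\sqrt\tau\alpha)\:.
\end{align}
Define $f$ from $K=\mathcal E^\dag(X)$ as before. Equations~(\ref{eq:sym}), (\ref{eq:sumrule}) and (\ref{eq:CS}) are unchanged. The computation leading to Eq.~(\ref{eq:second}) now gives $\Tr[\varrho X^2]=f(x,y)$ with
\begin{align}
x=(N+1-\tau)/\tau\:,\qquad y=N/\tau\:.
\end{align}

We claim that, if $N\geq\tau$ or $\tau\leq1/2$,
\begin{align}
y(c_{10}-c_{01})\leq\sum_{j+k\geq2}c_{jk}x^jy^k\:.
\end{align}
In the first case $x\geq y\geq1$, and the claim follows from Eq.~(\ref{eq:sumrule}) because $m\leq2^{m-1}$. In the second case we evaluate $\partial_xf=\partial_yf$ at the point $(-1,0)$, which gives
\begin{align}
c_{10}-c_{01}=\sum_{j\geq2}(-1)^jjc_{j0}+\sum_{j\geq1}(-1)^jc_{j1}\:.
\end{align}
Here $x\geq1+y$, so $jy\leq x^j$ and $y\leq x^jy$, and the claim follows again.

In both cases $f(x,y)\geq c_{00}+(x+y)c_{10}$, and Eq.~(\ref{eq:CS}) yields
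\begin{align}
\frac1H\geq\frac1{4V}+\frac{2N+1-\tau}{4\tau Mn_0}\:. \label{eq:lossbound}
\end{align}
At $N=0$ this is the pure-loss bound of Ref.~\cite{Escher}. The homodyne FI becomes $F=4\tau|\alpha|^2/(\tau e^{-2r}+2N+1-\tau)$, so the Gaussian strategy of Sec.~\ref{s:multi} saturates Eq.~(\ref{eq:lossbound}) as $M\to\infty$. Therefore
\begin{align}
h(n_0)=\frac{4\tau n_0}{2N+1-\tau}\quad\text{if }N\geq\tau\text{ or }\tau\leq\frac12\:. \label{eq:lossh}
\end{align}

For a two-mode squeezed vacuum with a noiseless idler, the observable $q\tilde p+p\tilde q$ gives
\begin{align}
H\geq\frac{4\tau n_0(n_0+1)}{1+N(2n_0+1)+(1-\tau)n_0}\:.
\end{align}
As $n_0\to0$, the ratio of this expression to Eq.~(\ref{eq:lossh}) tends to $(2N+1-\tau)/(N+1)$, which approaches two for large $N$. The factor-of-two advantage over classical light discussed in Ref.~\cite{Hao} thus holds against every unassisted probe, including non-Gaussian states entangled across all the modes.

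\section{Conclusions}\label{s:concl}
We have optimized phase estimation under random linear disturbance over all probe states of given mean energy. The QFI per mode is exactly $n_0/\Delta^2$ if and only if $\Delta^2\geq1/2$. For many modes, Eq.~(\ref{eq:main}) also gives the exact limit for $3/8\leq\Delta^2<1/2$ and in the weak-noise region $I_c>0$. The new ingredient is the sum rule (\ref{eq:sumrule}), which distinguishes unassisted probes from assisted ones. Like all statements about the QFI, these limits concern local estimation with many repetitions.

Two cases remain open. For $\Delta^2<3/8$ with $I_c\leq0$, our bounds determine $h(n_0)$ only to within a factor $1+2\Delta^2/(2n_0+1)$. For $\Delta^2<1/2$, we have not found the exact optimum at a fixed number of modes and finite energy.

\end{document}
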